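\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathscr T}
\newcommand{\dd}{\mathrm d}
\newcommand{\detFK}{{\det}_{\mathrm{FK}}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Combinatorial zeta functions from the cone formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'enard, Chaubet, Dang and Schick proved that a zeta function counting geodesics in the $(n-1)$-skeleton of a triangulated closed $n$-manifold is a polynomial, whose order of vanishing at $1/(n+2)$ is the first Betti number. We give a shorter proof of this theorem, and of its companions for $L^2$-Betti numbers and linking numbers.

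The geometric part is reduced to the formula for the boundary of a cone, summed over all vertices. The rest is a computation with scalars.
\end{abstract}

\maketitle

\section{Introduction}

The lengths of the closed geodesics of a closed oriented surface $\Sigma$ of negative curvature determine its genus, because the Ruelle zeta function vanishes at the origin to order $-\chi(\Sigma)$. This is due to Fried \cite{Fried} in constant curvature and to Dyatlov--Zworski \cite{DZ} in general. B\'enard, Chaubet, Dang and Schick \cite{BCDS} found a counterpart for triangulations. The purpose of this note is to simplify the proof of their theorem.

Let $M$ be a closed oriented manifold of dimension $n\geqslant2$, triangulated by a simplicial complex $\TT$. We orient each simplex arbitrarily and write $N$ for the number of $(n-1)$-simplices.

\begin{definition}[\cite{BCDS}]\label{def:geod}
Two $(n-1)$-simplices $\sigma,\tau$ are \emph{neighbours} if they intersect in an $(n-2)$-simplex and lie in no common $n$-simplex. We then put $\varepsilon(\sigma,\tau)=1$ if they induce opposite orientations on their intersection, and $\varepsilon(\sigma,\tau)=-1$ otherwise.

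A \emph{geodesic path} of length $|c|=q$ is a sequence $c=(\sigma_1,\dots,\sigma_q)$ in which consecutive terms are neighbours. Its sign is $\varepsilon_c=\prod_{i<q}\varepsilon(\sigma_i,\sigma_{i+1})$. A \emph{loop} $\ell$ is such a sequence in which $\sigma_q$ and $\sigma_1$ are neighbours too; its sign $\varepsilon_\ell$ includes the further factor $\varepsilon(\sigma_q,\sigma_1)$. A loop is \emph{primitive} if it is not a power of a shorter loop. A \emph{closed geodesic} is a loop up to rotation, and $\mathcal P$ is the set of primitive closed geodesics.
\end{definition}

The main theorem is \cite[Theorem 2]{BCDS}.

\begin{theorem}\label{thm:main}
The product
\[
\zeta_\TT(z)=\prod_{\gamma\in\mathcal P}\bigl(1-\varepsilon_\gamma z^{|\gamma|}\bigr)
\]
converges absolutely for $|z|<1/N$. It is a polynomial of degree at most $N$, and its order of vanishing at $z=1/(n+2)$ is $b_1(M)$.
\end{theorem}

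\begin{remark}
The degree is given as $N$ in \cite{BCDS}. This has to be read as an upper bound, since $\zeta_\TT=1$ for the boundary of a simplex, as an example there shows. We find the exact degree in \S\ref{sec:compact}. The bound is enough to conclude that the closed geodesics of length at most $N$, with their signs, determine $\zeta_\TT$ and hence $b_1(M)$.
\end{remark}

The second theorem concerns a normal covering $\widehat M\to M$ with group $\pi$. Lift $\TT$ and its orientations to $\widehat\TT$, and let $\mathcal F$ consist of one lift of each $(n-1)$-simplex. Put
\begin{equation}\label{eq:defL2}
\zeta^{(2)}(z)=\prod_{\ell}\bigl(1-\varepsilon_\ell z^{|\ell|}\bigr)^{1/|\ell|},
\end{equation}
where $\ell$ runs over the primitive loops of $\widehat\TT$ whose first term is in $\mathcal F$. For torsion-free $\pi$, this amounts to one factor $1-\varepsilon_\gamma z^{|\gamma|}$ for each $\pi$-orbit of primitive closed geodesics. The exponents are not written in \cite{BCDS}, but they are needed to obtain the function studied there; see Remark~\ref{rem:weights}. The $L^2$-invariants are recalled in \S\ref{sec:L2def}.

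\begin{theorem}[{\cite[Theorem 6]{BCDS}}]\label{thm:L2}
The product \eqref{eq:defL2} converges for small $|z|$ and continues holomorphically to the open disc with diameter $(0,\frac1{n+2})$. Let $b=b_1^{(2)}(M,\pi)$, and define $f$ by
\[
\zeta^{(2)}\Bigl(\frac1{n+2}-x\Bigr)=x^bf(x),\qquad 0<x<\frac1{n+2}.
\]
Then $f$ extends continuously to $0$. One has
\[
f(0)=(n+2)^{2b-N}\detFK\bigl(\Delta^{(2)}_{n-1}\bigr)
\]
if $\Delta^{(2)}_{n-1}$ is of determinant class, and $f(0)=0$ otherwise. In both cases $f(x)/x^\alpha\to\infty$ as $x\to0^+$, for every $\alpha>0$. In particular $\zeta^{(2)}$ determines $b$.
\end{theorem}

The third theorem is modelled on work of Dang--Rivi\`ere \cite{DR}. Let $n=3$. Let $\kappa_1$ be an integral $1$-cycle of $\TT$ and $\kappa_2$ one of the dual cell decomposition, both rationally null-homologous. Write $S\cdot\kappa_2$ for the intersection number of a $2$-chain $S$ of $\TT$ with $\kappa_2$. By definition, $\lk(\kappa_1,\kappa_2)=S\cdot\kappa_2$ for any rational $S$ with $\partial S=\kappa_1$. To a geodesic path $c=(\sigma_1,\dots,\sigma_q)$ attach the integer
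\[
m_c=\langle\partial\sigma_1,\kappa_1\rangle\,(\sigma_q\cdot\kappa_2),
\]
where the oriented simplices are taken to be orthonormal. The paths with $m_c\neq0$ are the \emph{orthogeodesics} from $\kappa_1$ to $\kappa_2$.

\begin{theorem}[{\cite[Theorem 8]{BCDS}}]\label{thm:link}
The series $\eta(z)=\sum_c\varepsilon_cm_cz^{|c|}$ converges for small $|z|$. Its sum is a rational function, regular at $1/(n+2)=1/5$, and $\eta(1/5)=\lk(\kappa_1,\kappa_2)$.
\end{theorem}

We keep the plan of \cite{BCDS}, which is to compare the Laplacian $\Delta$ with the signed adjacency matrix $T$ of the neighbour relation through the identity
\begin{equation}\label{eq:key}
\Delta=(n+2)\Id-T.
\end{equation}
In \cite{BCDS} this is checked entry by entry, in four cases, one of which requires a cancellation of signs extracted from $\partial^2=0$. Here we write $\partial^*=\sum_vK_v$, where $K_v$ forms the cone with apex $v$, so that
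\[
\Delta\sigma=\sum_v(\partial K_v+K_v\partial)\sigma .
\]
By the cone formula, each of the $n+2$ vertices of the closed star of $\sigma$ contributes $\sigma$. The other vertices contribute the geodesic steps. The pairs of simplices for which the cancellation was needed never have to be examined. One expansion of scalar logarithms then gives Theorem~\ref{thm:main}.

The same expansion gives Theorem~\ref{thm:L2}. Monotone and bounded convergence take the place of the additivity, scaling and continuity properties of the Fuglede--Kadison determinant, and of the cut-off estimate, used in \cite{BCDS}. For Theorem~\ref{thm:link}, the choice of a Seifert chain of least norm takes the place of the Hodge star identities and the partial inverses of $\Delta$. No lemma of \cite{BCDS} is assumed. Beyond basic facts on triangulations and the spectral theorem, we quote only Poincar\'e duality, as \cite{BCDS} does.

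The individual tools are classical. The entries of simplicial Laplacians are well known \cite{DuRe,Forman,HJ}. Writing the coboundary as a sum over vertices is standard for the full simplex and in supersymmetric lattice models \cite{FSB}, where the Hamiltonian is computed in this way. The logarithmic expansion of an Euler product goes back at least to Bowen--Lanford \cite{BL} and is also used in \cite{BCDS}; we claim nothing new for that step. Combinatorial alternatives to it, based on Lyndon words, are given in \cite{FZ}. The description of $\ker\Delta$ is Eckmann's \cite{Eckmann}. Spectral integrals for zeta functions of periodic graphs appear in \cite{CMS}, and signed walks on cells are related to $L^2$-invariants in \cite{Hoepfner}.

\subsection*{Organization of the paper}
We prove \eqref{eq:key} in \S\ref{sec:prelim}, Theorems \ref{thm:main} and \ref{thm:L2} in \S\ref{sec:zeta}, and Theorem~\ref{thm:link} in \S\ref{sec:link}. Examples and comments are in \S\ref{sec:ex}. The whole proof of the main theorem is contained in \S\ref{sec:lapl} and \S\ref{sec:compact}.

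\section{Preliminaries}\label{sec:prelim}

\subsection{The Laplacian as a sum over vertices}\label{sec:lapl}
In this subsection the triangulated manifold has no boundary but need not be compact. Chains are finite and have real coefficients. The symbol $[v_0,\dots,v_k]$ is alternating in its entries, and is zero unless they are the distinct vertices of a simplex. On oriented simplices,
\[
\partial[v_0,\dots,v_k]=\sum_i(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_k].
\]
Let $\partial^*$ be the adjoint of $\partial$. On $(n-1)$-chains, put
\[
\Delta=\partial\partial^*+\partial^*\partial,\qquad
T\sigma=\sum_{\tau\text{ neighbour of }\sigma}\varepsilon(\sigma,\tau)\,\tau .
\]

\begin{proposition}\label{prop:cone}
One has $\Delta=(n+2)\Id-T$.
\end{proposition}

\begin{proof}
For a vertex $v$, let $K_v[v_0,\dots,v_k]=[v,v_0,\dots,v_k]$. A nonzero cone has its base in its boundary with coefficient $+1$, so $\partial^*=\sum_vK_v$. For $\sigma=[v_0,\dots,v_{n-1}]$ we therefore have the finite sum
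\[
\Delta\sigma=\sum_v(\partial K_v+K_v\partial)\sigma .
\]

If $\sigma\cup\{v\}$ is a simplex, the summand is $\sigma$, by the cone formula $\partial K_v\sigma=\sigma-K_v\partial\sigma$. (Both sides of this formula vanish when $v\in\sigma$.) There are $n+2$ such vertices: the $n$ vertices of $\sigma$, and one more in each of the two $n$-simplices containing $\sigma$.

For any other $v$ we have $K_v\sigma=0$, and the summand is
\[
K_v\partial\sigma=\sum_i(-1)^i[v,v_0,\dots,\widehat{v_i},\dots,v_{n-1}].
\]
The nonzero terms are the neighbours $\tau$ of $\sigma$ which contain $v$. Each is oriented so as to induce the same orientation as $\sigma$ on the common face, that is, it appears as $-\varepsilon(\sigma,\tau)\tau$. Every neighbour of $\sigma$ arises from exactly one $v$, so these summands add up to $-T\sigma$.
\end{proof}

By matrix multiplication, $\langle T^{q-1}\sigma,\tau\rangle$ is the sum of the signs of the geodesic paths of length $q$ from $\sigma$ to $\tau$. Likewise $\langle T^k\sigma,\sigma\rangle$ is the sum of the signs of the loops of length $k$ starting at $\sigma$. We also note that
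\begin{equation}\label{eq:energy}
\langle\Delta u,u\rangle=\|\partial u\|^2+\|\partial^*u\|^2 .
\end{equation}
Thus $\Delta\geqslant0$, and $\ker\Delta$ consists of the cycles orthogonal to all boundaries.

\subsection{$L^2$-invariants}\label{sec:L2def}
On $\widehat\TT$, the Laplacian extends to a bounded nonnegative self-adjoint operator $\Delta^{(2)}_{n-1}$ on square-summable chains. Its spectral measure $\mu$ is given by
\[
\int h\,\dd\mu=\sum_{\sigma\in\mathcal F}\bigl\langle h(\Delta^{(2)}_{n-1})\sigma,\sigma\bigr\rangle .
\]
It has mass $N$ and compact support in $[0,\infty)$. By definition $b^{(2)}_{n-1}(M,\pi)=\mu(\{0\})$. Poincar\'e duality \cite[Theorem 1.35(3)]{Lueck} states that this number equals $b_1^{(2)}(M,\pi)$. Put
\[
D=\exp\int_{(0,\infty)}\log\lambda\,\dd\mu(\lambda)\in[0,\infty).
\]
The operator is of \emph{determinant class} if $D>0$, and $D$ is then its \emph{Fuglede--Kadison determinant} $\detFK(\Delta^{(2)}_{n-1})$.

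\section{The zeta function and the first Betti number}\label{sec:zeta}

\subsection{The compact case}\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $\Delta$. By Proposition~\ref{prop:cone}, those of $T$ are $t_j=n+2-\lambda_j$. There are at most $N^k$ loops of length $k$, and $|t_j|\leqslant N$, so all the series below converge absolutely for $|z|<1/N$.

Each $\gamma\in\mathcal P$ is represented by $|\gamma|$ primitive loops, and each loop is a power of a unique primitive loop. Hence
\begin{equation}\label{eq:log}
\begin{aligned}
\sum_{\gamma\in\mathcal P}\log\bigl(1-\varepsilon_\gamma z^{|\gamma|}\bigr)
&=-\sum_{\ell\text{ primitive}}\ \sum_{p\geqslant1}\frac{\varepsilon_\ell^p\,z^{p|\ell|}}{p|\ell|}
=-\sum_{\text{all }\ell}\frac{\varepsilon_\ell\, z^{|\ell|}}{|\ell|}\\
&=-\sum_{k\geqslant1}\frac{z^k}k\sum_jt_j^k=\sum_j\log(1-t_jz),
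\end{aligned}
\end{equation}
where the third equality holds because the signed number of loops of length $k$ is the trace of $T^k$. In other words,
\begin{equation}\label{eq:product}
\zeta_\TT(z)=\prod_{j=1}^N\bigl(1-(n+2-\lambda_j)z\bigr).
\end{equation}
This is a polynomial, of degree $N-\#\{j:\lambda_j=n+2\}$. Its $j$-th factor vanishes at $1/(n+2)$ exactly when $\lambda_j=0$, and the zero is then simple. The order of vanishing is therefore $\dim\ker\Delta$. This equals $b_{n-1}(M)$ by \eqref{eq:energy}, and $b_{n-1}(M)=b_1(M)$ by Poincar\'e duality.
\end{proof}

\subsection{The case of coverings}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Since $M$ is compact, some $R\geqslant1$ bounds the number of neighbours of every simplex of $\widehat\TT$. Then $\|T\|\leqslant R$, and at most $NR^k$ loops of length $k$ start in $\mathcal F$. By Proposition~\ref{prop:cone}, their signed number is $\int(n+2-\lambda)^k\,\dd\mu$. So for $|z|<1/R$ the computation \eqref{eq:log}, restricted to loops starting in $\mathcal F$, converges absolutely and gives
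\begin{equation}\label{eq:integral}
\zeta^{(2)}(z)=\exp\int\log\bigl(1-(n+2-\lambda)z\bigr)\,\dd\mu(\lambda).
\end{equation}
On the support of $\mu$ we have $-R\leqslant n+2-\lambda\leqslant n+2$. With the principal logarithm, the right-hand side is thus holomorphic on the complement in $\CC$ of the rays $(-\infty,-\frac1R]$ and $[\frac1{n+2},\infty)$. This domain contains the required disc.

Now let $z=\frac1{n+2}-x$ and $s=(n+2)x/z$, so that
\[
1-(n+2-\lambda)z=z(s+\lambda).
\]
Separating the atom $\mu(\{0\})=b$ in \eqref{eq:integral}, we get
\[
f(x)=(n+2)^b\,z^{N-b}\exp\int_{(0,\infty)}\log(s+\lambda)\,\dd\mu(\lambda).
\]
As $x$ decreases to $0$, so does $s$. Monotone convergence gives $f(x)\to(n+2)^{2b-N}D$, whether or not $D$ is zero.

Finally, for $0<s\leqslant1/2$ the ratio $\log(s+\lambda)/\log s$ is uniformly bounded on the support of $\mu$, and it tends to $0$ with $s$ for each $\lambda>0$. By bounded convergence, the last integral is $o(|\log s|)$. Since $s/x\to(n+2)^2$, we have $\log f(x)=o(|\log x|)$. It follows that $f(x)/x^\alpha\to\infty$ for every $\alpha>0$, and that $b$ is the limit of $\log\zeta^{(2)}(\frac1{n+2}-x)/\log x$.
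\end{proof}

\section{The linking number}\label{sec:link}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Take a rational $2$-chain with boundary $\kappa_1$ and subtract its orthogonal projection onto the $2$-cycles. The result $S$ is rational, has boundary $\kappa_1$, and is orthogonal to every cycle. In particular it is orthogonal to the boundaries, so $\partial^*S=0$ and $\Delta S=\partial^*\kappa_1$. It is also orthogonal to $\ker\Delta$, so $S=\sum_{\lambda>0}S_\lambda$ with $\Delta S_\lambda=\lambda S_\lambda$.

Since $\partial^*\kappa_1=\sum_\sigma\langle\partial\sigma,\kappa_1\rangle\sigma$, Proposition~\ref{prop:cone} gives
\[
\sum_{|c|=q}\varepsilon_cm_c=(T^{q-1}\partial^*\kappa_1)\cdot\kappa_2
=\sum_{\lambda>0}\lambda(5-\lambda)^{q-1}\,(S_\lambda\cdot\kappa_2).
\]
The $m_c$ are bounded and there are at most $N^q$ paths of length $q$. So $\eta(z)$ converges absolutely for $|z|<1/N$, with sum
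\[
\eta(z)=\sum_{\lambda>0}\frac{\lambda z}{1-5z+\lambda z}\,(S_\lambda\cdot\kappa_2).
\]
Each of these finitely many fractions equals $1$ at $z=1/5$. Hence $\eta(1/5)=S\cdot\kappa_2=\lk(\kappa_1,\kappa_2)$.
\end{proof}

\section{Examples and concluding remarks}\label{sec:ex}

\begin{example}
On the octahedron, each edge has two neighbours, which lie on the same equator. If the equators are oriented cyclically, $T$ is the adjacency matrix of three disjoint squares, each with eigenvalues $2,0,0,-2$. So $\zeta_\TT(z)=(1-4z^2)^3$. The degree is $6$, whereas $N=12$, and $\zeta_\TT(1/4)\neq0$.
\end{example}

\begin{example}
On a surface, the nonzero eigenvalues of $\Delta$ are those of the Laplacians of the $1$-skeleton and of the dual graph, taken together. For the seven-vertex torus these graphs are $K_7$ and the Heawood graph. The first contributes $7$ six times. The second contributes $6$ once and $3\pm\sqrt2$ six times each. The remaining two of the $N=21$ eigenvalues vanish, and \eqref{eq:product} becomes
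\[
\zeta_\TT(z)=(1-4z)^2(1+2z)(1+3z)^6(1-2z-z^2)^6 .
\]
\end{example}

\begin{remark}\label{rem:weights}
Let $\gamma$ be a primitive closed geodesic of $\widehat\TT$, with stabilizer $\pi_\gamma$. This group acts freely on the $|\gamma|$ loops representing $\gamma$. Hence it is finite, and the orbit of $\gamma$ accounts for $|\gamma|/|\pi_\gamma|$ loops starting in $\mathcal F$. In \eqref{eq:defL2} the orbit therefore has exponent $1/|\pi_\gamma|$, as is usual for periodic graphs \cite{CMS,GIL}. For small real $z$, the right-hand side of \eqref{eq:integral} is by definition $\detFK(\Id-zT)$, which is the function analysed in \cite{BCDS}.

Theorem~\ref{thm:L2} would be false for the product, without exponents, over the primitive closed geodesics which meet $\mathcal F$. Indeed, for finite $\pi$ that product is a quotient of two polynomials: apply \eqref{eq:log} to all loops and to the loops avoiding $\mathcal F$. Its order at $1/(n+2)$ is then an integer, while $b=2/3$ for a connected threefold covering of the $2$-torus.
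\end{remark}

\begin{remark}
Suppose that $T\ne0$ on $\TT$, and let $\rho$ be its spectral radius. If the factors are ordered by length, the product in Theorem~\ref{thm:main} converges to \eqref{eq:product} on the whole disc $|z|<1/\rho$, the range given in \cite[\S3]{BCDS}. Indeed, a simplex $\sigma$ has $\|T\sigma\|^2\leqslant\rho^2$ neighbours, so $\rho\geqslant1$ and there are at most $N\rho^{2k}$ loops of length $k$. The terms with $p\geqslant2$ in \eqref{eq:log} are thus absolutely summable on this disc. The logarithm of the product over $|\gamma|\leqslant L$ differs from $-\sum_{k\leqslant L}\sum_j(t_jz)^k/k$ only by such terms with $p|\ell|>L$, and their sum tends to $0$ as $L\to\infty$.
\end{remark}

\subsection*{Concluding remarks}
Our argument is for simplicial complexes, the setting of the three theorems. We have not treated the looser cell decompositions mentioned in a remark of \cite{BCDS}.

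On the other hand, the proof of Proposition~\ref{prop:cone} uses the manifold only to count the vertices of a star. Take any finite simplicial complex and any $k\geqslant1$, and apply Definition~\ref{def:geod} to $k$-simplices. The same proof gives $\Delta_k=d-T_k$, where $d$ multiplies $\sigma$ by the number $d(\sigma)$ of vertices of its closed star. For large $s$, the computation \eqref{eq:log} for the matrix $(s+d)^{-1}T_k$ yields
\[
\prod_{\gamma=[(\sigma_1,\dots,\sigma_q)]\text{ primitive}}
\Bigl(1-\varepsilon_\gamma\prod_{i=1}^q\frac1{s+d(\sigma_i)}\Bigr)
=\frac{\det(s+\Delta_k)}{\prod_\sigma(s+d(\sigma))}.
\]
The right-hand side vanishes at $s=0$ to order $b_k$. So every Betti number of positive degree is detected by a weighted count of closed geodesics. In codimension one on a closed manifold, all the weights equal $z=1/(s+n+2)$.

\end{document}
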